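\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\SRA}{\operatorname{SRA}}
\newcommand{\ATB}{\operatorname{ATB}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\begin{document}

\title[Small rough angles without Ramsey theory]
{Small rough angles and angular total boundedness without Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lebedeva, Ohta and Zolotov proved, by an iterated Ramsey argument, that
angular total boundedness with constant $L$ limits the size of subsets with small rough angles.
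We prove their theorem by a half-page induction that uses only the law of cosines.
The proof gives the optimal bound of $2^{L-1}$ points.
Independently, we give a direct proof of the principal application of the theorem,
the rectifiability of bounded self-contracted curves,
for angle parameters below $\pi/3$ instead of $\pi/6$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Self-contracted curves}

Consider a map $\gamma$, possibly discontinuous,
from an interval $I \subset \R$ to a metric space $(X,d)$.
Following \cite{DLS}, one calls $\gamma$ \emph{self-contracted} when
\[ d\big(\gamma(t_2),\gamma(t_3)\big) \le d\big(\gamma(t_1),\gamma(t_3)\big)
 \qquad (t_1 \le t_2 \le t_3). \]
It is \emph{rectifiable} when the sums $\sum_s d(\gamma(t_{s-1}),\gamma(t_s))$,
taken over finite monotone sequences in $I$, are bounded.
Boundedness of a self-contracted curve is known to imply rectifiability in, among other settings,
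\begin{itemize}
\item Euclidean spaces and Riemannian manifolds \cite{DDDL,LMV,DDDR},
\item normed spaces of finite dimension \cite{ST},
\item certain spaces of curvature bounded above \cite{Oh,ZSC},
\item Alexandrov spaces of finite dimension and curvature bounded below \cite{LOZ}.
\end{itemize}
Lebedeva, Ohta and Zolotov obtained the last item from the main theorem of \cite{LOZ},
which is a statement about finite subsets of metric spaces.
The purpose of this note is to give a simpler proof of that theorem.

\subsection{Small rough angle condition}

The finite subsets in question are the following ones,
which are implicit in \cite{LRW} and were named in \cite{ZSC}.

\begin{definition}[Small rough angles; $\SRA(\alpha)$]
For $0<\alpha<1$, a subset $Z$ of a metric space is an \emph{$\SRA(\alpha)$-set} when
\begin{equation}\label{SRA}
d(x,y) \le \max\{d(x,z)+\alpha d(z,y),\ \alpha d(x,z)+d(z,y)\}
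\end{equation}
for all $x,y,z \in Z$.
\end{definition}

Their relevance comes from a theorem of Zolotov \cite[Theorem~2]{ZSC}:
for $1/2<\alpha<1$, a bounded self-contracted curve of infinite length
passes through arbitrarily large $\SRA(\alpha)$-sets.
Further developments can be found in \cite{ZEmb,DT}.

\subsection{Angular total boundedness and main theorems}

For $y,z \ne p$, the \emph{comparison angle} $\theta=\wt\angle ypz \in [0,\pi]$
is the angle opposite to $c$ in a plane triangle with sides
$a=d(p,y)$, $b=d(p,z)$ and $c=d(y,z)$.
We use the law of cosines in the form
\begin{equation}\label{cos}
4\sin^2\frac{\theta}{2}=\frac{c^2-(a-b)^2}{ab}.
\end{equation}
Balls $B_R(x)$ are open.

\begin{definition}[Angular total boundedness; $\ATB(\epsilon)$, \cite{LOZ}]\label{ATB}
Fix $0<\epsilon<\pi/2$.
A point $p$ satisfies \emph{$\ATB(\epsilon)$ with constants $L \in \N$ and $R>0$} when,
among any $L$ points $y_1,\dots,y_L$ of $B_R(p) \setminus \{p\}$,
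some pair $i \ne j$ has $\wt\angle y_ipy_j<\epsilon$.
The space is \emph{semi-globally} (resp.\ \emph{locally}) $\ATB(\epsilon)$ when,
for each $x$ and for every (resp.\ some) $R>0$,
all points of $B_R(x)$ satisfy $\ATB(\epsilon)$ with a common $L$ and this $R$.
\end{definition}

Many examples are given in \cite[Section~5]{LOZ}.
Here is the main theorem of that paper, \cite[Theorem~2]{LOZ},
with the constant $N(L)$ made explicit.

\begin{theorem}[Size of $\SRA$-sets under $\ATB$]\label{main}
Fix $0<\alpha<1$ and put $\epsilon:=\arccos(\alpha)/2$.
Let $B_R(x)$ be a ball in a metric space, all of whose points satisfy
$\ATB(\epsilon)$ with constants $L$ and $2R$.
Then $B_R(x)$ contains no $\SRA(\alpha)$-set with $N(L):=2^{L-1}+1$ points.
\end{theorem}

This value of $N(L)$ is the smallest possible for every $\alpha$ and $L$ (Example~\ref{ultra}).

The proof in \cite{LOZ}, the only earlier one we know of,
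colors pairs of points by the angle they subtend at a base point
and passes to a monochromatic subset by Ramsey's theorem.
It then repeats this with new base points,
so its $N(L)$ is built from $L-1$ nested Ramsey numbers.
(Quoting Ramsey's theorem for triples would shorten the text,
but only by moving the iteration into the quoted theorem.)
We need no coloring.
We take two points realizing the diameter, keep the half of the set nearer to one of them,
and observe that the other one supplies a new direction at every point of that half.

Halving a set along a diameter is not a new device.
We learned it from \'Agoston, Dumitrescu, Sagdeev, Singh and Zeng \cite[Sections~2, 3]{ADSSZ},
who apply it to nearest neighbor graphs in $\R^n$.
For $n \ge 2$ they go on to subdivide the larger half, at a cost depending on $n$.
The point here is that under \eqref{SRA} no subdivision is needed.
For subsets of $\R^n$ without large angles, exponential bounds of a similar shape
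were proved by Erd\H{o}s and F\"uredi \cite{EF}.

In \cite[Theorem~3]{LOZ}, the main theorem is combined with Zolotov's theorem
to give the next result for $\epsilon<\pi/6$.
Zolotov's theorem relies on Ramsey theory as well,
so we also include a direct proof, which covers a larger range.
As usual, \emph{proper} means that closed balls are compact.

\begin{theorem}[Rectifiability]\label{rect}
For $0<\epsilon<\pi/3$, bounded self-contracted curves are rectifiable
in all semi-globally $\ATB(\epsilon)$-spaces and in all proper locally $\ATB(\epsilon)$-spaces.
\end{theorem}

In the semi-global case, $\pi/3$ cannot be replaced by a larger number (Example~\ref{equi}).

\subsection{Non-embeddability of snowflakes}

The \emph{$\alpha$-snowflake} of a metric space $(Y,d_Y)$ is $(Y,d_Y^{\alpha})$.
As noticed in \cite{LRW}, it satisfies \eqref{SRA}, because
$(s+t)^{\alpha} \le s^{\alpha}+\alpha s^{\alpha-1}t \le s^{\alpha}+\alpha t^{\alpha}$
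for $s \ge t>0$.
Thus Theorem~\ref{main} makes \cite[Theorem~4]{LOZ} explicit too.

\begin{corollary}\label{snow}
In the setting of Theorem~\ref{main},
an $\alpha$-snowflake that embeds isometrically into $B_R(x)$ has at most $2^{L-1}$ points.
\end{corollary}

Subsection~\ref{pf-main} contains the whole proof of Theorem~\ref{main},
and Subsection~\ref{pf-rect} the independent proof of Theorem~\ref{rect}.
Sharpness is shown in Section~\ref{counter}.

\section{Proofs of Theorems~\ref{main} and \ref{rect}}

\subsection{The main theorem}\label{pf-main}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Since $B_R(x) \subset B_{2R}(p)$ for $p \in B_R(x)$, it is enough to prove the following.
\begin{quote}
\emph{A finite $\SRA(\alpha)$-set $Z$ with $\#Z>2^{L-1}$ contains distinct points
$p,y_1,\dots,y_L$ such that $\wt\angle y_ipy_j>\epsilon$ for all $i \ne j$.}
\end{quote}
We use induction on $L$. For $L=1$, any two points will do.

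For $L \ge 2$, take $u,v \in Z$ with $d(u,v)=\diam Z$.
After exchanging $u$ and $v$ if necessary, the set
\[ Z':=\{z \in Z \mid d(z,u) \le d(z,v)\} \]
contains at least half of $Z$, and $v \notin Z'$.
The induction hypothesis gives $p,y_1,\dots,y_{L-1} \in Z'$, and we put $y_L:=v$.

It remains to estimate $\theta:=\wt\angle y_ipv$ for $i<L$.
Let $c:=d(y_i,v)$, and let $a \ge b$ be the other two sides of the triangle $y_ipv$.
As $d(y_i,u) \le c$, condition \eqref{SRA} gives
\begin{equation}\label{far}
b \le a \le d(u,v) \le (1+\alpha)c.
\end{equation}
By \eqref{SRA} again, $a \le b+\alpha c$ or $a \le \alpha b+c$.
In these two cases we have, respectively,
\begin{align*}
c^2-(a-b)^2 &\ge (1-\alpha^2)c^2 \ge (1-\alpha)bc, \\
c^2-(a-b)^2 &= (c-a+b)(c+a-b) \ge (1-\alpha)bc.
\end{align*}
Hence \eqref{cos}, \eqref{far} and $\alpha=\cos 2\epsilon$ yield
\[ \theta^2 \ge 4\sin^2\frac{\theta}{2} \ge (1-\alpha)\frac{c}{a}
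 \ge \frac{1-\alpha}{1+\alpha}=\tan^2\epsilon>\epsilon^2. \qedhere \]
\end{proof}

\subsection{Rectifiability}\label{pf-rect}

The weighted sum $F$ below is due to Zolotov \cite[Section~3]{ZSC},
who follows it along a recursively constructed sequence of subsets.
We maximize it instead.
The maximum then plays the role that the mean width plays in the Euclidean proof of \cite{DDDL}.

\begin{proof}[Proof of Theorem~$\ref{rect}$]
Let $\gamma:I \longrightarrow X$ be bounded and self-contracted, and put $K:=\gamma(I)$.

\textit{Step~$1$: A uniform constant.}
There is $L \in \N$ with the following property.
\begin{quote}
$(*)$ For all $p \in K$ and $y_1,\dots,y_L \in K \setminus \{p\}$,
some pair $i \ne j$ has $\wt\angle y_ipy_j<\epsilon$.
\end{quote}
In the semi-global case, use Definition~\ref{ATB} with $x \in K$ and $R>\diam K$.
In the proper local case, $\overline K$ is compact,
so it is covered by finitely many of the balls in Definition~\ref{ATB}.
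Thus all points of $K$ satisfy $\ATB(\epsilon)$ with common constants $L_0$ and $R_0$.
Cover $K$ by $M<\infty$ sets of diameter less than $2R_0\sin(\epsilon/2)$, and put $L:=L_0+M$.
If $L_0$ of the $y_i$ lie in $B_{R_0}(p)$, we are done.
Otherwise two of those outside $B_{R_0}(p)$ lie in the same covering set,
and by \eqref{cos} they subtend an angle less than $\epsilon$ at $p$.

Since $2\cos\epsilon>1$, we can choose $q \in \N$ with $\kappa:=2^{1/q}<2\cos\epsilon$. Set
\[ \tau:=\cos\epsilon-\frac{\kappa}{2} \in (0,1), \qquad m:=(q+1)L, \qquad
 \lambda:=\frac{\tau}{m^2+2}. \]
Take $t_0>t_1>\dots>t_n$ in $I$ and write $x_s:=\gamma(t_s)$. We shall prove
\begin{equation}\label{length}
\sum_{s=1}^n d(x_{s-1},x_s) \le \lambda^{-m}\diam K.
\end{equation}
Self-contractedness and the triangle inequality give, for $i \le j \le k$,
\begin{equation}\label{mono}
d(x_i,x_j) \le d(x_i,x_k), \qquad d(x_j,x_k) \le 2d(x_i,x_k).
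\end{equation}
We may delete consecutive repetitions, after which the $x_s$ are distinct by \eqref{mono}.
Let $T_s$ be the set of tuples $(x_{s_1},\dots,x_{s_m})$ with $0 \le s_1 \le \dots \le s_m \le s$.

\textit{Step~$2$: A distance that grows.}
Let $1 \le s \le n$, $y=(y_1,\dots,y_m) \in T_{s-1}$ and $r_i:=d(y_i,x_s)>0$.
We claim that
\begin{equation}\label{gain}
r_i-d(y_i,y_j) \ge \tau r_j \quad \text{for some } i<j.
\end{equation}
There are $L$ indices for which the integers $k_i:=\lfloor \log_{\kappa}r_i \rfloor$
are congruent modulo $q+1$.
By $(*)$, two of these indices, $i<j$, satisfy $\wt\angle y_ix_sy_j<\epsilon$.
From \eqref{mono} we get $r_j \le 2r_i=\kappa^qr_i$, so $k_j \le k_i+q$.
The congruence then forces $k_j \le k_i$, whence $r_j<\kappa r_i$.
With $c:=d(y_i,y_j)$, the law of cosines gives
\[ 2r_i(r_i-c) \ge r_i^2-c^2 \ge r_j(2r_i\cos\epsilon-r_j) \ge 2\tau r_ir_j, \]
which is \eqref{gain}.

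\textit{Step~$3$: The proof of \eqref{length}.}
Define
\[ F(y):=\sum_{1 \le a<b \le m}\lambda^a d(y_a,y_b), \qquad \Phi(s):=\max_{y \in T_s}F(y). \]
Let $y \in T_{s-1}$ attain $\Phi(s-1)$, and take $i<j$ as in \eqref{gain}.
Replacing each of $y_j,\dots,y_m$ by $x_s$ produces a tuple in $T_s$.
By \eqref{mono}, no term of $F$ with $a<j$ decreases.
By \eqref{gain}, the term $(a,b)=(i,j)$ increases by at least
$\lambda^{j-1}\tau r_j=(m^2+2)\lambda^jr_j$.
The terms with $a \ge j$ become zero.
There are at most $m^2/2$ of them, and by \eqref{mono} each was at most
$\lambda^jr_a \le 2\lambda^jr_j$. Therefore
\[ \Phi(s)-\Phi(s-1) \ge 2\lambda^jr_j \ge \lambda^m d(x_{s-1},x_s), \]
where the last step uses \eqref{mono} once more.
Since $\Phi(0)=0$ and $\Phi(n) \le m^2\lambda\diam K \le \diam K$,
summing over $s$ gives \eqref{length}.
\end{proof}

\section{Counter-examples}\label{counter}

\subsection{Binary ultrametric spaces}

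The bounds in Theorem~\ref{main} and Corollary~\ref{snow} are attained.
For $L=1$ a single point shows this.
For larger $L$ we use an ultrametric analogue of the Cantor-type sets in \cite[Section~2]{ADSSZ}.

\begin{example}\label{ultra}
Let $X:=\{0,1\}^{L-1}$ and $\delta:=\sin(\epsilon/2)$.
For $x \ne y$ put $d(x,y):=\delta^k$, where $k \ge 1$ is the first coordinate in which they differ.
Both $d$ and $d^{1/\alpha}$ are ultrametrics,
so $X$ is an $\SRA(\alpha)$-set and an $\alpha$-snowflake.
It has $2^{L-1}$ points and equals $B_1(x)$ for each $x$.

Among any $L$ points of $X \setminus \{p\}$, two first differ from $p$ in the same coordinate $k$.
These two are at distance $\delta^k$ from $p$ and at most $\delta^{k+1}$ from each other.
By \eqref{cos}, their angle $\theta$ at $p$ satisfies $2\sin(\theta/2) \le \delta$, so $\theta<\epsilon$.
Hence every point satisfies $\ATB(\epsilon)$ with constant $L$ and any radius.
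\end{example}

\subsection{Equilateral spaces}

The semi-global case of Theorem~\ref{rect} fails for $\epsilon>\pi/3$.
We leave the value $\epsilon=\pi/3$ undecided.

\begin{example}\label{equi}
Give $\N$ the metric in which distinct points are at distance $1$.
All comparison angles are $0$ or $\pi/3$,
so for $\pi/3<\epsilon<\pi/2$ every point satisfies $\ATB(\epsilon)$ with $L=2$ and any radius.
The curve $\gamma(t):=\lfloor t \rfloor$, $t \ge 1$,
is bounded and self-contracted, and it has infinite length.
\end{example}

\end{document}
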